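\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\newcommand{\rr}{\mathbb R}
\newcommand{\mm}{\mathbb M}
\newcommand{\oo}{\mathcal O}
\newcommand{\dd}{\mathcal D}
\newcommand{\ee}{\mathcal E}
\newcommand{\ii}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\mathrm{GL}^+(n,\rr)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Asymptotic completeness for affine motion]{Asymptotic completeness for affine motion of ideal fluids surrounded by vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
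Affine motions of an ideal gas surrounded by vacuum are governed by the system $A''=(\det A)^{1-\gamma}A^{-\top}$. In 3D, Sideris proved asymptotic completeness for $4/3<\gamma<2$. We show, for every $\gamma>1$ and in every dimension $n\ge2$, that each solution converges to a free motion $A_0+tA_1$, up to an explicit long range correction when $\gamma\le1+1/n$. We determine exactly which states $(A_1,A_0)$ occur. In 3D, the wave operator on $\{\det A_1>0\}$ always has an open range of full measure, and it is onto if and only if $\gamma\le2$. It extends to a bijection from an explicit set of states onto the phase space if and only if $\gamma\le3$. Each state that occurs belongs to a single solution, unless two axes of the fluid ellipsoid shrink to zero, in which case it belongs to infinitely many. We also find the growth rate of the volume for every 3D solution. Finally, every incompressible affine motion with eventually nonnegative pressure is shown to converge to a free motion.
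\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large time behavior of a gas which expands into vacuum by an affine motion
\[
x(t,y)=A(t)y,\qquad y\in\rr^n,\quad |y|<1,\quad n\ge2.
\]
The gas occupies an ellipsoid $\Omega_t$ whose semi-axes are the singular values of $A(t)\in\gl$. For an ideal gas with adiabatic index $\gamma>1$, the deformation gradient obeys
\begin{equation}\label{ODE}
A''=(\det A)^{1-\gamma}A^{-\top}.
\end{equation}
Sideris \cite[Theorem 1]{S} showed, for $n=3$, that each solution of \eqref{ODE} generates global solutions of the compressible Euler equations with the physical vacuum boundary condition. He also proved \cite[Theorem 6]{S} that if $4/3<\gamma<2$, then the relation
\begin{equation}\label{free}
\lim_{t\to\infty}|A(t)-A_0-tA_1|=0
\end{equation}
is a bijection between solutions and pairs $(A_1,A_0)$ with $\det A_1>0$.

We shall remove the restriction on $\gamma$. Every solution has an asymptotic state $(A_1,A_0)$ in the sense of \eqref{free}, provided that a correction depending only on $A_1$ is inserted when $\gamma\le1+1/n$ (Theorem \ref{exist}). Let $r=\rank A_1$. A state with $A_1\ne0$ occurs if and only if the coefficient of $t^r$ in $\det(A_0+tA_1)$ is nonnegative and
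\[
r=n\quad\text{or}\quad r(\gamma-1)>2.
\]
This is the first assertion of our main result, Theorem \ref{main}. Each state has a {\em defect} $k$, equal to the number of semi-axes of $\Omega_t$ which tend to zero, without any rescaling. The defect determines how many solutions share the state. For $n=3$, Theorems \ref{main} and \ref{volume} give the following complete list.

\begin{center}
\begin{tabular}{cclll}
$r$&$k$&occurs iff&solutions per state&$\vol\Omega_t$\\ \hline
3&0&$\gamma>1$&one&$t^3$\\
2&0&$\gamma>2$&one&$t^2$\\
2&1&$\gamma>2$&one&$t^{6/(\gamma+1)}$, if $\gamma\le5$\\
1&0&$\gamma>3$&one&$t$\\
1&1&$\gamma>3$&one&$t^{4/(\gamma+1)}$\\
1&2&$\gamma>3$&infinitely many&$t^{3/\gamma}$
\end{tabular}
\end{center}

\noindent
When $\gamma>5$, the third line splits into the three rates $t$, $t^{6/(\gamma+1)}$, and $t^{5/\gamma}$. Thus in 3D the correspondence between solutions and their states is one-to-one precisely for $1<\gamma\le3$. In every dimension, the data leading to $r<n$ form a closed null set (Theorem \ref{generic}). One case of the multiplicity question is left open, and it arises only for $n\ge4$: we prove existence but not uniqueness when $k=1$ and $(r-1)(\gamma-1)\ge4$.

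The difficulty for large $\gamma$ is that a solution may stay close to the set $\{\det A=0\}$, where the force is singular. We therefore estimate the force in an integral sense. The sum of the semi-axes of $\Omega_t$ turns out to be a convex function of $t$ whose second derivative dominates $|A''|$. This produces the asymptotic state. It also leads to a convergence rate which is uniform up to the boundary of the set of states, and the states with $k\ge1$ are then reached by compactness. Only the sign of the pressure matters in the convexity argument, so it applies to incompressible motion as well (Theorem \ref{incomp}).

The system \eqref{ODE} goes back to Ovsyannikov \cite{O} and Dyson \cite{Dy}. Special structure at $\gamma=5/3$ was found by Anisimov and Lysikov \cite{AL} and Gaffet \cite{G}. Bogoyavlensky \cite{B} made a qualitative study in which strong compression is modeled by reflection from $\{\det A=0\}$. See \cite{BKM} for a survey.

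The closest earlier work is \cite{S}. Besides the theorem quoted above, it constructs solutions for those 3D states with $\det(A_0+tA_1)\to+\infty$, when $\gamma$ is large enough. These comprise the three lines of the table with $k=0$ (for $\gamma>4/3$), and the part of the third line with volume $\sim t$ (for $\gamma>5$). Our Lemma \ref{regular} is the fixed point argument used there. Had\v zi\'c and Jang \cite{HJ}, for $\gamma\le5/3$, and Shkoller and Sideris \cite{SS}, for all $\gamma>1$, proved nonlinear stability of affine flows with $\det A(t)\sim t^3$. Both papers record the existence of an invertible limit $A_1$ for $\gamma\le5/3$. For larger $\gamma$, \cite{SS} works with the solutions constructed in \cite{S}. We know of no earlier description of all solutions for $\gamma\ge2$. In the incompressible case, Roberts, Shkoller, and Sideris \cite{RSS} classified all planar motions. For $n\ge3$, nonnegative pressure is known to force unbounded motion, and asymptotic states have been found for swirling and shear flows, see \cite{S} and Rosevear, Sottile, and Wong \cite{RSW}.

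Several of our tools are borrowed. The identity \eqref{conf} is the affine form of an identity of Chemin \cite{C}. Serre \cite{Se} combined it with a bound on the volume to obtain the threshold $\gamma=1+2/(n-1)$ for flows with an unaccelerated front, and our proof that $r(\gamma-1)>2$ is his argument. Differentiating a convex function of degree one along a trajectory is the device behind Morawetz estimates. Modified free motions, and the use of Liouville's theorem to discard exceptional orbits, are standard in classical scattering theory \cite{DG}.

\section{Notation}

The space $\mm^n$ of real $n\times n$ matrices carries the inner product $\ip AB=\tr AB^\top$ and the norm $|A|$. The symbols $\lesssim$, $\sim$, and $\oo$ indicate bounds up to positive constants. Unless a range is given, they refer to all sufficiently large $t$. A dot denotes $t\,d/dt$, the derivative with respect to $\tau=\log t$, so that
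\begin{equation}\label{dot}
t^{2+\kappa}(t^{-\kappa}u)''=\ddot u-(2\kappa+1)\dot u+\kappa(\kappa+1)u.
\end{equation}

We put $\theta=\gamma-1$, $\nu=n\theta$, and
\[
J=\det A,\qquad V=\theta^{-1}J^{-\theta},\qquad N(A)=J^{-\theta}A^{-\top}=-\nabla V.
\]
The function $N$ is homogeneous of degree $-1-\nu$, and its derivative is
\begin{equation}\label{dN}
dN(A)B=-J^{-\theta}\left[\theta\tr(A^{-1}B)A^{-\top}+A^{-\top}B^\top A^{-\top}\right].
\end{equation}
Until Section \ref{incsec}, a {\em solution} means a solution of \eqref{ODE} with initial data in $\dd=\gl\times\mm^n$. The conserved energy $E=\frac12|A'|^2+V$ bounds $|A'|$ from above and $J$ from below, so solutions are global. If $A$ is a solution, then so is $O_1AO_2$, for $O_1,O_2\in\mathrm{SO}(n)$.

\section{Existence of Asymptotic States}

\subsection{Rank and Defect}

A {\em state} is a pair $(A_1,A_0)\in\mm^n\times\mm^n$ with $A_1\ne0$. Its {\em rank} and {\em defect} are
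\[
r=\rank A_1,\qquad k=\dim\{v\in\ker A_1:A_0v\in\operatorname{range}A_1\}.
\]
Let $\beta$ be the coefficient of $t^r$ in $\det(A_0+tA_1)$. The state is {\em admissible} if
\[
\beta\ge0,\quad\text{and either}\quad r=n\quad\text{or}\quad r\theta>2.
\]
For $r=n$, this means $\det A_1>0$.

If $r<n$, we shall always rotate so that
\[
A_1=\begin{bmatrix}P_1&0\\0&0\end{bmatrix},\qquad
A_0=\begin{bmatrix}P_0&b_0\\c_0&D_0\end{bmatrix},\qquad
A=\begin{bmatrix}P&b\\c&D\end{bmatrix},
\]
with $P_1=\diag(p_1,\dots,p_r)$, $p_i>0$. Then $\beta=\det P_1\det D_0$ and $k=\dim\ker D_0$. If $k\ge1$, a further rotation gives $D_0=\diag(\Delta_0,0)$, where $\Delta_0$ is a positive diagonal matrix of size $n-r-k$. An empty determinant is taken to be $1$.

Suppose that $A-tA_1$ is bounded. Expansion in powers of $t$ shows that a minor of $A$ is $\oo(t^{r-1})$ unless it contains the block $P$. In that case it equals $t^r\det P_1$ times the corresponding minor of $D$, up to $\oo(t^{r-1})$. In particular,
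\begin{equation}\label{minor}
J=t^r\det P_1\det D+\oo(t^{r-1}),\qquad |\cof A|\lesssim t^r.
\end{equation}
Moreover, $P^{-1}=t^{-1}P_1^{-1}+\oo(t^{-2})$ and
\begin{equation}\label{schur}
A=\begin{bmatrix}I&0\\cP^{-1}&I\end{bmatrix}
\begin{bmatrix}P&0\\0&S\end{bmatrix}
\begin{bmatrix}I&P^{-1}b\\0&I\end{bmatrix},\qquad S=D-cP^{-1}b.
\end{equation}
The diagonal blocks of $A^{-1}$ are $P^{-1}+P^{-1}bS^{-1}cP^{-1}$ and $S^{-1}$. The outer factors in \eqref{schur} are $I+\oo(t^{-1})$. So if \eqref{free} holds, then $r$ semi-axes of $\Omega_t$ grow linearly, $n-r-k$ have positive limits, and $k$ tend to zero.

\subsection{Long Range Correction}

Let $\ell=\lfloor1/\nu\rfloor$. If $\nu>1$, then $\ell=0$, and we set $\Gamma=0$. If $\nu\le1$, we consider only states with $\det A_1>0$, and we define $\Gamma$ as follows. Put $C_0=A_1$. For $j=0,\dots,\ell-1$, let $N_j$ be the coefficient of $z^j$ in the Taylor series of $N(C_0+zC_1+\dots+z^jC_j)$, where
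\[
C_i=\frac{N_{i-1}}{i\nu(i\nu-1)},\qquad 1\le i\le\ell-1.
\]
Then set
\[
\Gamma(t)=\sum_{j=1}^\ell\psi_j(t)N_{j-1},\qquad
\psi_j(t)=\begin{cases}\dfrac{t^{1-j\nu}}{j\nu(j\nu-1)},&j\nu<1,\\[2mm]-\log t,&j\nu=1.\end{cases}
\]
For example, $\Gamma(t)=-N(A_1)\log t$ when $n=3$ and $\gamma=4/3$.

We say that a solution {\em has the state} $(A_1,A_0)$ if
\[
\lim_{t\to\infty}|A(t)-A_\infty(t)|=0,\qquad A_\infty(t)=A_0+tA_1+\Gamma(t).
\]
Since $\Gamma=o(t)$ depends only on $A_1$, a solution has at most one state.

\begin{lemma}\label{approx}
If $\det A_1>0$, then $|A_\infty''-N(A_\infty)|\lesssim t^{-2-\eta}$ for some $\eta\in(0,\nu]$.
\end{lemma}

\begin{proof}
If $\ell=0$, the left side is $\oo(t^{-1-\nu})$ with $\nu>1$. If $\ell\ge1$, then $\ell\nu\le1$ and
\[
t^{-1}A_\infty=\sum_{j=0}^{\ell-1}C_jt^{-j\nu}+\oo(t^{-\ell\nu}\log t).
\]
By homogeneity and Taylor's theorem,
\[
N(A_\infty)=\sum_{j=0}^{\ell-1}N_jt^{-1-(j+1)\nu}+\oo(t^{-1-(\ell+1)\nu}\log t).
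\]
The sum equals $A_\infty''$ because $\psi_j''=t^{-1-j\nu}$. Finally, $(\ell+1)\nu>1$.
\end{proof}

\subsection{Convergence of Solutions}

The next lemma makes no use of the equation of state.

\begin{lemma}\label{impulse}
Let $t_0\ge0$, and let $A\in C^2([t_0,\infty),\gl)$ satisfy $A''=\lambda(t)A^{-\top}$ with $\lambda\ge0$. Put $U=(A^\top A)^{1/2}$, $R=AU^{-1}$, and $f=\tr U$. Then
\begin{equation}\label{convex}
f=\ip RA,\qquad f'=\ip R{A'},\qquad f''\ge|A''|.
\end{equation}
If in addition $|A-tA'|\le K$ on $[t_0,\infty)$, then
\[
\int_{t_0}^\infty t|A''|\,dt\le2\sqrt n\,K,
\]
and there are $A_0,A_1\in\mm^n$ such that \eqref{free} holds and $t(A'-A_1)\to0$.
\end{lemma}

\begin{proof}
The function
\[
\phi(A)=\tr(A^\top A)^{1/2}=\max_{O\in\mathrm O(n)}\ip OA
\]
is convex on $\mm^n$ and smooth on $\gl$. The maximum is attained at $O=R$, so $\nabla\phi(A)=R$. This gives the first two formulas, and
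\[
f''=d^2\phi(A)[A',A']+\lambda\ip R{A^{-\top}}\ge\lambda\tr U^{-1}\ge\lambda|A^{-1}|=|A''|.
\]
Hence $(tf'-f)'\ge t|A''|$, while $|tf'-f|=|\ip R{tA'-A}|\le\sqrt n\,K$. The integral bound follows. Since $(A-tA')'=-tA''$, there are constant matrices $A_0$, $A_1$ with
\[
A-tA'=A_0+\int_t^\infty sA''\,ds,\qquad A'=A_1-\int_t^\infty A''\,ds.
\]
Both integrals tend to zero, and the second is $o(t^{-1})$.
\end{proof}

\begin{theorem}\label{exist}
Let $n\ge2$ and $\gamma>1$. Every solution has an asymptotic state $(A_1,A_0)$, and this state is admissible. Moreover, $A'\to A_1$, $V\to0$, and $t^{-r}J\to\beta$.
\end{theorem}

\begin{proof}
Let $Q=\frac12|A-tA'|^2+t^2V$. Since $\ip A{A''}=\nu V$ and $V'=-\ip{A'}{A''}$, we have
\begin{equation}\label{conf}
Q'=(2-\nu)tV.
\end{equation}

Suppose that $\nu\le2$. Then $Q'\le(2-\nu)Q/t$, so $V\lesssim t^{-\nu}$ and $J\gtrsim t^n$. As $|A|\lesssim t$, we get $|A^{-1}|\lesssim t^{-1}$ and $|A''|\lesssim t^{-1-\nu}$. Thus $A'$ has a limit $A_1$, and $\det A_1=\lim t^{-n}J>0$.

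Put $Z=A-tA_1-\Gamma$. Then $Z'\to0$ and $Z=o(t)$. By Lemma \ref{approx} with $A_0=0$, and the homogeneity of $dN$,
\[
|Z''|\lesssim t^{-2-\nu}|Z|+t^{-2-\eta}.
\]
If $|Z|\lesssim t^m$ with $0\le m\le1$, it follows that $|Z'|\lesssim t^{m-1-\eta}$, and so $|Z|\lesssim t^{\max(m-\eta/2,0)}$. Starting from $m=1$, we reach $m=0$ in finitely many steps. Then $Z'$ is integrable, and $Z$ has a limit $A_0$.

Now suppose that $\nu>2$. By \eqref{conf}, for $t\ge0$,
\begin{equation}\label{confbd}
|A-tA'|^2+2t^2V\le|A(0)|^2,\qquad \int_0^\infty tV\,dt<\infty.
\end{equation}
Lemma \ref{impulse} provides $A_0$ and $A_1$. Since $V\to0$, we have $|A_1|^2=2E>0$. By \eqref{minor}, or directly if $r=n$, we have $t^{-r}J\to\beta$. Hence $\beta\ge0$ and $V\gtrsim t^{-r\theta}$. The integral in \eqref{confbd} can be finite only if $r\theta>2$.
\end{proof}

\begin{theorem}\label{generic}
The initial data for which $\det A_1=0$ form a closed subset of $\dd$ of Lebesgue measure zero.
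\end{theorem}

\begin{proof}
The set is empty unless $\nu>2$. In that case, \eqref{confbd} gives $|(A/t)'|\le|A(0)|t^{-2}$, and so
\[
|t^{-1}A(t)-A_1|\le|A(0)|\,t^{-1},\qquad t>0.
\]
Thus $A_1$ is a locally uniform limit of continuous functions of the data, and the set is closed.

Consider the part of it where $|A(0)|\le M$ and $2E\le M^2$. The map
\[
(A(0),A'(0))\mapsto(t^{-1}A(t),\,tA'(t)-A(t))
\]
preserves measure, being a Hamiltonian flow followed by a linear map of determinant one. It sends this part into the set of $(X,Y)$ such that $|Y|\le M$ and $X$ is within $M/t$ of the compact null set $\{X_1:\det X_1=0,\ |X_1|\le M\}$. The measure of that set tends to zero as $t\to\infty$.
\end{proof}

\section{Rate of Convergence to Degenerate States}

In this section $1\le r<n$ and $r\theta>2$, so that $\nu>2$ and $\Gamma=0$. For $1\le k\le n-r$, define
\begin{equation}\label{mu}
\mu=\mu(r,k)=\frac{r\theta-2}{k\theta+2},\qquad\bar\mu=\min(\mu,1).
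\end{equation}
The point of the next estimate is that it stays uniform as $D_0$ becomes singular.

\begin{lemma}\label{uniform}
Fix $A_1$ of rank $r$, an integer $1\le k\le n-r$, and $M\ge1$. There are constants $C$ and $T$ with the following property. Suppose that a solution has the state $(A_1,A_0)$, that $|A_0|\le M$, and that at least $n-r-k$ singular values of $D_0$ are $\ge1/M$. Then for $t\ge T$,
\begin{equation}\label{rate}
|A-A_\infty|+t|A'-A_1|+tV^{1/2}\le Ct^{-\bar\mu}.
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be large, and let $t_*\ge T$ be the least time such that $|A-A_\infty|\le1/(4M)$ on $[t_*,\infty)$. We work on this interval. All constants, and the required size of $T$, depend only on $n$, $\gamma$, $A_1$, and $M$. Put $\lambda=J^{-\theta}$ and
\[
\ee=\tfrac12|A'-A_1|^2+V,\qquad\ii(t)=\int_t^\infty|A''|\,ds,\qquad w=\ee^{1/2}+t^{-2}.
\]

We first show that
\begin{equation}\label{Ibd}
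\ii\lesssim w.
\end{equation}
In the notation of Lemma \ref{impulse}, $f'$ increases to $\lim f/t=\tr P_1$. So by \eqref{convex},
\[
\ii\le\tr P_1-\ip R{A'}=\frac12\sum_{i=1}^rp_i|Re_i-e_i|^2+\ip R{A_1-A'}.
\]
For $i\le r$, we have
\[
(U+tp_iI)(U-tp_iI)e_i=(A^\top A-t^2A_1^\top A_1)e_i=\oo(t).
\]
Since $U$ is positive, this gives $Ue_i=tp_ie_i+\oo(1)$. But also $RUe_i=Ae_i=tp_ie_i+\oo(1)$. Therefore $|Re_i-e_i|\lesssim t^{-1}$, and \eqref{Ibd} follows.

Next, we have
\[
\ee'=-\ip{A_1}{A''}=-\lambda\tr\left[(P^{-1}+P^{-1}bS^{-1}cP^{-1})P_1\right].
\]
Here $\lambda|S^{-1}|\le\lambda|A^{-1}|=|A''|$, and $\ee\to0$ by Theorem \ref{exist}. Thus
\begin{equation}\label{Ebd}
\ee(t)\lesssim\int_t^\infty s^{-1}\lambda\,ds+t^{-2}\ii(t).
\end{equation}

For $T$ large, $|S-D_0|\le1/(2M)$. So $n-r-k$ singular values of $S$ are $\ge1/(2M)$, and the other $k$ are $\ge|A^{-1}|^{-1}$. It follows that $J=\det P\det S\gtrsim t^r|A^{-1}|^{-k}$, whence
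\begin{equation}\label{force}
|A''|\gtrsim t^{r/k}\lambda J^{-1/k}=t^{r/k}\lambda^q,\qquad q=1+\frac1{k\theta}.
\end{equation}
By H\"older's inequality,
\begin{equation}\label{holder}
\int_t^\infty s^{-1}\lambda\,ds\lesssim\left(t^{-1-r/k}\,\ii(t)\right)^{1/q}.
\end{equation}

Combining \eqref{Ibd}, \eqref{Ebd}, \eqref{holder}, and $t^{-2}\le w$, we obtain
\[
w^2\lesssim\left(t^{-1-r/k}w\right)^{1/q}+t^{-2}w.
\]
Since $(1+r/k)/(2q-1)=1+\mu$, this implies $w\lesssim t^{-1-\bar\mu}$. Integrating the resulting bound for $A'-A_1$ from infinity gives \eqref{rate} on $[t_*,\infty)$. If $CT^{-\bar\mu}<1/(4M)$, the minimality of $t_*$ forces $t_*=T$.
\end{proof}

\begin{corollary}\label{Jrate}
If a solution has a state of rank $r$ and defect $k\ge1$, and $\mu=\mu(r,k)\le1$, then $J\sim t^{r-k\mu}$.
\end{corollary}

\begin{proof}
By \eqref{rate}, $J\gtrsim t^{(2+2\mu)/\theta}=t^{r-k\mu}$. Also $|S-D_0|\lesssim t^{-\mu}$, so $k$ singular values of $S$ are $\oo(t^{-\mu})$, and $J=\det P\det S\lesssim t^{r-k\mu}$.
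\end{proof}

\begin{corollary}\label{compact}
Suppose that solutions $A^j$ have states $(A_1,A_0^j)$, with $A_0^j\to A_0$. Then a subsequence converges, locally uniformly in $C^1$, to a solution with the state $(A_1,A_0)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{uniform} with $k=n-r$, so that there is no condition on $D_0$. By \eqref{rate}, the data at time $T$ lie in a compact subset of $\dd$. Choose a convergent subsequence. By continuous dependence, \eqref{rate} passes to the limit.
\end{proof}

\section{Cauchy Problem at Infinity}

\subsection{Existence and Multiplicity}

\begin{lemma}\label{regular}
An admissible state of defect $0$ belongs to exactly one solution.
\end{lemma}

\begin{proof}
We claim that there are $\eps,\eta>0$ such that, for large $t$ and $|B|\le\eps$, the matrix $A_\infty+B$ lies in $\gl$ and
\[
|dN(A_\infty+B)|+|N(A_\infty)-A_\infty''|\lesssim t^{-2-\eta}.
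\]
For $r=n$, this follows from Lemma \ref{approx} and homogeneity. For $r<n$, we have $\beta>0$, so \eqref{minor} gives $\det(A_\infty+B)\sim t^r$ and $|(A_\infty+B)^{-1}|\lesssim1$. By \eqref{dN}, the claim holds with $\eta=r\theta-2$.

Consequently, for every large $T$, the map
\[
B\mapsto\int_t^\infty(s-t)\left[N(A_\infty+B)-A_\infty''\right](s)\,ds
\]
is a contraction of $\{B\in C([T,\infty),\mm^n):\sup|B|\le\eps\}$ into itself. Its fixed point is $\oo(t^{-\eta})$, and $A_\infty+B$ extends to a global solution.

Conversely, if a solution $A$ has the given state, then $B=A-A_\infty$ lies in this ball for large $T$. It differs from its image by an affine function of $t$ which tends to zero. So it is the fixed point.
\end{proof}

\begin{lemma}\label{boundary}
An admissible state of defect $k\ge1$ belongs to at least one solution. If $k\ge2$, it belongs to infinitely many.
\end{lemma}

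\begin{proof}
For $\eps>0$ and $O\in\mathrm{SO}(k)$, replace $D_0=\diag(\Delta_0,0)$ by $\diag(\Delta_0,\eps O)$. The new state is admissible with defect $0$, so it belongs to a unique solution $A^{\eps,O}$. Letting $\eps\to0$, Corollary \ref{compact} gives the first statement.

Let $k\ge2$, and let $O_\varphi$, $0\le\varphi\le2\pi$, be the rotation by $\varphi$ in the last two coordinates. Fix $\eps$. By Corollary \ref{compact} and uniqueness, $A^{\eps,O_\varphi}(t)$ is continuous in $(\varphi,t)$. By Lemma \ref{uniform}, as $t\to\infty$,
\[
A^{\eps,O_\varphi}(t)\diag(t^{-1}I_r,I_{n-r})\to
\begin{bmatrix}P_1&b_0\\0&\diag(\Delta_0,\eps O_\varphi)\end{bmatrix},
\]
uniformly in $\varphi$. Therefore the loop $L_\eps:\varphi\mapsto A^{\eps,O_\varphi}(0)$ is freely homotopic in $\gl$ to $\varphi\mapsto\diag(I_{n-k},O_\varphi)$. The latter generates the nontrivial group $\pi_1(\gl)$, so $L_\eps$ is not contractible.

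Suppose that only finitely many solutions have the given state. Surround their distinct values at $t=0$ by disjoint open balls contained in $\gl$. By Corollary \ref{compact}, $L_\eps$ lies in the union of these balls for small $\eps$. Being connected, it lies in one of them, and so it is contractible. This is a contradiction.
\end{proof}

\subsection{States of Defect One}

Fix an admissible state with $k=1$, and let $\mu=\mu(r,1)$. Note that $\mu<1$ if and only if $(r-1)\theta<4$. Put
\[
\Pi=e_ne_n^\top,\qquad\beta_*=\det P_1\det\Delta_0,\qquad a=\beta_*^{-\theta},\qquad\sigma(A)=\frac{\det A}{(\cof A)_{nn}}.
\]
Consider any matrix $A=A_\infty(t)+\oo(t^{-\bar\mu})$. The expansion of minors preceding \eqref{minor} gives
\begin{equation}\label{cofexp}
\cof A=\beta_*t^r\left[\Pi+\oo(t^{-\bar\mu})\right],\qquad\sigma(A)=A_{nn}+\oo(t^{-2\bar\mu}+t^{-1}).
\end{equation}
If $\sigma=\sigma(A)>0$, then $J=\beta_*t^r\sigma[1+\oo(t^{-\bar\mu})]$ and $A^{-\top}=\sigma^{-1}[\Pi+\oo(t^{-\bar\mu})]$. So, using \eqref{dN},
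\begin{align}
\label{Nexp}
N(A)&=F\left[\Pi+\oo(t^{-\bar\mu})\right],\qquad F=at^{-r\theta}\sigma^{-\gamma},\\
\label{dNexp}
dN(A)B&=-\gamma at^{-r\theta}\sigma^{-\gamma-1}\left[B_{nn}\Pi+\oo(t^{-\bar\mu}|B|)\right].
\end{align}
By Lemma \ref{uniform}, these formulas apply to each solution with the given state, and to convex combinations of two such solutions wherever $\sigma>0$.

We shall prove uniqueness by first finding the behavior of $\sigma$, and then linearizing. Two elementary lemmas are needed.

\begin{lemma}\label{osc}
Let $\Phi\in C^2(0,\infty)$ be strictly convex. Suppose that $u\sim1$, $\dot u=\oo(1)$, and
\[
\ddot u-m\dot u+\Phi'(u)=\oo(t^{-\eta}),\qquad m,\eta>0.
\]
Then $u$ converges to the unique critical point of $\Phi$.
\end{lemma}

\begin{proof}
The bounded function $H=\frac12\dot u^2+\Phi(u)$ satisfies $\dot H=m\dot u^2+\oo(t^{-\eta})$. So $H$ converges and $\int^\infty\dot u^2d\tau<\infty$. As $\ddot u$ is bounded, $\dot u\to0$. Thus $\Phi(u)$ converges. The level sets of $\Phi$ are finite, so $u$ has a limit $u_*$. Then $\ddot u\to-\Phi'(u_*)$, which must vanish.
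\end{proof}

\begin{lemma}\label{nodecay}
Let $\omega(t)\ge0$ be $C^1$ and nondecreasing. Suppose that $\delta(t)\in\mm^n$ satisfies, for some $\eta>0$,
\[
|t^2\delta''+\omega^2\delta_{nn}\Pi|\le o(1)\left(|\delta|+\omega|\delta_{nn}|\right),\qquad(1+\omega)|\delta|+t|\delta'|\lesssim t^{-\eta}.
\]
Then $\delta=0$ for large $t$.
\end{lemma}

\begin{proof}
Let $\eps=\eta/2$ and $W=|\dot\delta|^2+\omega^2\delta_{nn}^2+\eps^2|\delta|^2$. Since $\ddot\delta=\dot\delta+t^2\delta''$,
\[
\dot W=2|\dot\delta|^2+2\ip{\dot\delta}{t^2\delta''+\omega^2\delta_{nn}\Pi}+2\omega\dot\omega\delta_{nn}^2+2\eps^2\ip\delta{\dot\delta}\ge-(\eps+o(1))W.
\]
So $t^\eta W$ is eventually nondecreasing. It is also nonnegative and $\oo(t^{-\eta})$, so it vanishes.
\end{proof}

\begin{lemma}\label{profile}
Assume that $\mu<1$ or $n=3$. There are constants $u_*,\kappa>0$, depending only on $\gamma$ and the state, such that every solution with this state satisfies $t^\kappa\sigma\to u_*$. If $\mu\le1$, then $\kappa=\mu$. If $\mu>1$, so that $n=3$, $r=2$, and $\gamma>5$, put $g_1=c_0P_1^{-1}b_0$. Then
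\[
\kappa=\begin{cases}1,&g_1<0,\\ \mu,&g_1=0,\\ (2\theta-3)/\gamma,&g_1>0.\end{cases}
\]
In the last case, $1<\kappa<2$ and $t^\kappa\sigma-u_*=o(t^{-(\kappa-1)/2})$.
\end{lemma}

\begin{proof}
Let
\[
\Phi(u)=\tfrac12\mu(\mu+1)u^2+\theta^{-1}au^{-\theta}.
\]
Recall that $r\theta-2=\mu(\gamma+1)$.

Suppose first that $\mu<1$. Put $u=t^\mu A_{nn}$ and $\eta=\min(\mu,1-\mu)$. By \eqref{cofexp}, $u=t^\mu\sigma+\oo(t^{-\eta})$. Hence $u\sim1$ by Corollary \ref{Jrate}, and $\dot u=\oo(1)$ by \eqref{rate}. By \eqref{dot} and \eqref{Nexp},
\begin{equation}\label{ueq}
\ddot u-(2\mu+1)\dot u+\Phi'(u)=\oo(t^{-\eta}),
\end{equation}
and Lemma \ref{osc} applies.

From now on, $n=3$, $r=2$, and $\theta\ge4$, so that $1\le\mu<2$. Here $\sigma=D-cP^{-1}b$. By \eqref{rate} and \eqref{Nexp},
\begin{gather*}
b-b_0,\ c-c_0,\ D=\oo(t^{-1}),\qquad b',\ c',\ D',\ P'-P_1=\oo(t^{-2}),\\
b'',\ c'',\ P'',\ D''-F=\oo(t^{-1}F).
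\end{gather*}
On differentiating $cP^{-1}b$ twice, the leading term is $2cP^{-1}P'P^{-1}P'P^{-1}b=2g_1t^{-3}+\oo(t^{-4})$. The others are $\oo(t^{-4}+t^{-2}F)$. Therefore
\begin{equation}\label{sigmaeq}
\sigma''=F\left[1+\oo(t^{-1})\right]-2g_1t^{-3}+\oo(t^{-4}),\qquad\sigma+t|\sigma'|\lesssim t^{-1}.
\end{equation}

If $\mu=1$, then $u=t\sigma\sim1$ by Corollary \ref{Jrate}, and $\dot u=\oo(1)$. Equation \eqref{ueq} holds with $\Phi(u)$ replaced by $\Phi(u)+2g_1u$, and Lemma \ref{osc} applies again.

If $\mu>1$ and $g_1<0$, integrate \eqref{sigmaeq} twice from infinity to get $\sigma\ge|g_1|t^{-1}+\oo(t^{-2})$. Then $F\lesssim t^{1-\theta}=o(t^{-3})$, and the same integration gives $t\sigma\to|g_1|$.

There remains the case $\mu>1$, $g_1\ge0$. Define
\begin{gather*}
y=\sigma-t\sigma',\qquad v=\theta^{-1}F\sigma,\qquad e=\tfrac12y^2+2g_1t^{-1}\sigma+t^2v,\\
w(t)=\sup_{s\ge t}e(s)^{1/2},\qquad K(t)=\int_t^\infty sF\,ds.
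\end{gather*}
Since $v\sim V\lesssim t^{-4}$, we have $e\to0$. From $y'=-t\sigma''$ and \eqref{sigmaeq},
\begin{gather}
\label{Kbd}
K\lesssim|y|+g_1t^{-1}+t^{-2}\lesssim t^{-1},\\
\notag
e'=(2-3\theta)tv+\oo\left(|y|(F+t^{-3})\right).
\end{gather}
Now $tv$ is a constant multiple of $(tF)^{\theta/\gamma}(t^{1-2\theta})^{1/\gamma}$. Integrating $e'$ and using H\"older's inequality, we find
\begin{equation}\label{wbd}
w^2\lesssim K^{\theta/\gamma}t^{(2-2\theta)/\gamma}+t^{-2}w.
\end{equation}

If $g_1=0$, then $K\lesssim w+t^{-2}$, and \eqref{wbd} gives $w\lesssim t^{-\mu}$. The bound for $y$ and the identity $(\sigma/t)'=-y/t^2$ yield $\sigma\lesssim t^{-\mu}$. The bound for $t^2v$ yields $\sigma\gtrsim t^{-\mu}$. So $u=t^\mu\sigma\sim1$ and $\dot u=\oo(1)$. By \eqref{sigmaeq}, equation \eqref{ueq} holds with $\eta=2-\mu$, and Lemma \ref{osc} applies.

Finally, let $g_1>0$. Put $\kappa=(2\theta-3)/\gamma\in(1,2)$ and $\alpha=(\kappa-1)/2\in(0,1/2)$. By \eqref{Kbd} and \eqref{wbd}, $w^2\lesssim t^{-1-\kappa}$. The three terms of $e$ then show that $u=t^\kappa\sigma$ satisfies $u\sim1$ and $\dot u=\oo(t^\alpha)$. Let
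\[
\Psi(u)=\theta^{-1}au^{-\theta}+2g_1u,
\]
and let $u_*$ be its minimum point. Equation \eqref{sigmaeq} becomes
\begin{equation}\label{fast}
\ddot u-(2\kappa+1)\dot u+\kappa(\kappa+1)u=-t^{2\alpha}\left[\Psi'(u)+\oo(t^{-1})\right].
\end{equation}
Define the bounded functions
\begin{align*}
H&=\tfrac12t^{-2\alpha}\dot u^2+\Psi(u)-\Psi(u_*)\sim t^{-2\alpha}\dot u^2+(u-u_*)^2,\\
H_1&=H+\tfrac12\kappa(\kappa+1)t^{-2\alpha}(u^2-u_*^2).
\end{align*}
By \eqref{fast},
\begin{equation}\label{H1}
\dot H_1=(2\kappa+1-\alpha)t^{-2\alpha}\dot u^2+\oo\left((t^{-2\alpha}+t^{\alpha-1})H^{1/2}\right).
\end{equation}
Hence $H_1$ and $H$ have a common limit, and $\int^\infty t^{-2\alpha}\dot u^2d\tau<\infty$. Also by \eqref{fast},
\[
\frac d{d\tau}\left[t^{-2\alpha}(u-u_*)\dot u\right]=t^{-2\alpha}\dot u^2-(u-u_*)\Psi'(u)+\oo(t^{-\alpha}).
\]
The bracket is bounded, and $(u-u_*)\Psi'(u)\sim(u-u_*)^2$. So $\int^\infty H\,d\tau<\infty$, and the common limit is zero. Integrating \eqref{H1} from infinity and discarding the term with a favorable sign, we get
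\[
\sup_{s\ge t}H(s)\lesssim(t^{-2\alpha}+t^{\alpha-1})\sup_{s\ge t}H(s)^{1/2}.
\]
Thus $|u-u_*|\lesssim t^{-2\alpha}+t^{\alpha-1}=o(t^{-\alpha})$.
\end{proof}

\begin{lemma}\label{unique}
If $\mu<1$ or $n=3$, then an admissible state of defect one belongs to at most one solution.
\end{lemma}

\begin{proof}
Let $A$ and $\tilde A$ have this state. Put $\delta=A-\tilde A$ and $A^\xi=\tilde A+\xi\delta$, $0\le\xi\le1$. By \eqref{rate}, $|\delta|+t|\delta'|\lesssim t^{-\bar\mu}$. We have
\[
\sigma(A^\xi)=\xi\sigma(A)+(1-\xi)\sigma(\tilde A)+
\begin{cases}o(t^{-\mu}),&\mu<1,\\ \oo(t^{-3}),&\mu\ge1.\end{cases}
\]
The first case follows from \eqref{cofexp}. The second holds because the second derivatives of $cP^{-1}b$ with respect to $(P,b,c)$ are $\oo(t^{-1})$.

By Lemma \ref{profile}, the quantity $\varrho=\sup_\xi|t^\kappa\sigma(A^\xi)-u_*|$ tends to zero. In particular, $A^\xi\in\gl$ and $\delta''=\int_0^1dN(A^\xi)\delta\,d\xi$. By \eqref{dNexp},
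\[
|t^2\delta''+h\,\delta_{nn}\Pi|\lesssim h\varrho|\delta_{nn}|+ht^{-\bar\mu}|\delta|,\qquad h=\gamma au_*^{-\gamma-1}t^{(\kappa-\mu)(\gamma+1)}.
\]
We apply Lemma \ref{nodecay}. If $\kappa=\mu$, then $h$ is constant, and we take $\omega=h^{1/2}$. If $\kappa=1<\mu$, then $h\to0$, and we take $\omega=0$. In the remaining case, $h$ is a constant multiple of $t^{\kappa-1}$ with $1<\kappa<2$, and we take $\omega=h^{1/2}$. Here $\omega\varrho\to0$ by Lemma \ref{profile}, while $ht^{-1}\to0$ and $\omega|\delta|\lesssim t^{-1/2}$. In each case $\delta=0$ for large $t$, and so $A=\tilde A$.
\end{proof}

\subsection{The Wave Operator}

Let $\mathcal A$ be the set of admissible states. By Theorem \ref{exist}, there is a map
\[
\mathcal S_+:\dd\to\mathcal A,\qquad\mathcal S_+(A(0),A'(0))=(A_1,A_0).
\]

\begin{theorem}\label{main}
Let $n\ge2$ and $\gamma>1$. A state belongs to some solution if and only if it is admissible. An admissible state of rank $r$ and defect $k$ belongs to
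\begin{enumerate}
\item exactly one solution, if $k=0$;
\item exactly one solution, if $k=1$ and either $n\le3$ or $(r-1)(\gamma-1)<4$;
\item infinitely many solutions, if $k\ge2$.
\end{enumerate}
The map $\mathcal S_+$ is always onto, and it is a bijection if and only if
\[
(n-2)(\gamma-1)\le2.
\]
Its inverse on $\{\det A_1>0\}$, the wave operator $\mathcal W_+$, has an open range whose complement in $\dd$ has measure zero. This range is all of $\dd$ if and only if
\[
(n-1)(\gamma-1)\le2.
\]
\end{theorem}

\begin{proof}
The first assertion and (1)--(3) follow from Theorem \ref{exist} and Lemmas \ref{regular}, \ref{boundary}, and \ref{unique}. Note that $\mu<1$ automatically when $n=2$.

If $(n-2)\theta\le2$, every admissible state has $r\ge n-1$. So either $k=0$, or $k=1$ and $(r-1)\theta\le2$. Thus $\mathcal S_+$ is injective. If $(n-2)\theta>2$, then $(\diag(I_{n-2},0),0)$ is admissible and has defect $2$.

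The range of $\mathcal W_+$ is open and of full measure by Theorem \ref{generic}. It equals $\dd$ exactly when no admissible state has $r<n$, that is, when $(n-1)\theta\le2$.
\end{proof}

\begin{remark}
Reversing time defines a map $\mathcal S_-$ for $t\to-\infty$. For $(n-2)\theta\le2$, the scattering map $\mathcal S_+\mathcal S_-^{-1}$ is a bijection of $\mathcal A$. For every $\gamma>1$, almost every solution has rank $n$ in both time directions.
\end{remark}

\begin{remark}
The stability theorem of \cite{SS} applies to 3D affine flows with $\det A_1>0$. By Theorem \ref{main}, these are all affine flows when $\gamma\le2$, and they arise from an open set of data of full measure when $\gamma>2$.
\end{remark}

\section{Volume of the Fluid Domains}

In \cite[Theorem 3]{S} it was shown that $\vol\Omega_t\gtrsim t^{2/(\gamma-1)}$ for $n=3$ and $\gamma>5/3$. We can now give the optimal exponent. Let $r_*=\min(n,\lfloor2/\theta\rfloor+1)$ be the least rank of an admissible state.

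\begin{theorem}\label{volume}
Every solution satisfies
\[
\vol\Omega_t\gtrsim t^p,\qquad p=\frac{2n}{2+(n-r_*)(\gamma-1)},
\]
and some solution satisfies $\vol\Omega_t\sim t^p$. For $n=3$,
\[
p=\begin{cases}3,&1<\gamma\le2,\\ 6/(\gamma+1),&2<\gamma\le3,\\ 3/\gamma,&\gamma>3.\end{cases}
\]
More precisely, if the state has rank $r$ and defect $k$, and $k=0$ or $\mu(r,k)\le1$, then
\begin{equation}\label{volrate}
\vol\Omega_t\sim t^{2(r+k)/(2+k\theta)}.
\end{equation}
For $n=3$, the only other case is $r=2$, $k=1$, $\gamma>5$. There $\vol\Omega_t\sim t$, $t^{6/(\gamma+1)}$, or $t^{5/\gamma}$, according as the coefficient of $t$ in $\det(A_0+tA_1)$ is positive, zero, or negative.
\end{theorem}

\begin{proof}
The volume is a constant multiple of $J$. So \eqref{volrate} follows from Theorem \ref{exist} if $k=0$, and from Corollary \ref{Jrate} otherwise. In the exceptional case, $J\sim t^2\sigma\sim t^{2-\kappa}$ by Lemma \ref{profile}, and the coefficient in question is $-g_1\det P_1$.

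The lower bound is clear if $r=n$. Let $r_*\le r<n$. The number $\mu(r,n-r)$ increases with $r$. Since $r_*\theta\le2+\theta$, we have $\mu_*=\mu(r_*,n-r_*)<1$. So Lemma \ref{uniform}, with $k=n-r$, gives
\[
J\gtrsim t^{(2+2\mu_*)/\theta}=t^p.
\]
By Theorem \ref{main}, some solution has the state $(\diag(I_{r_*},0),0)$. Its defect is $n-r_*$, and by \eqref{volrate} it attains the bound.
\end{proof}

\section{Asymptotic Behavior of Incompressible Affine Flow}\label{incsec}

Incompressible affine motions are the geodesics of $\mathrm{SL}(n,\rr)\subset\mm^n$. They satisfy
\begin{equation}\label{IODE}
A''=\Lambda A^{-\top},\qquad\det A=1,\qquad\Lambda=\frac{\tr(A'A^{-1})^2}{|A^{-1}|^2},
\end{equation}
and they exist for all time. The pressure is $\frac12\Lambda(1-|A^{-1}x|^2)$, and the physical vacuum condition amounts to $\Lambda>0$, see \cite[Theorem 2]{S} and \cite{RSW}.

\begin{theorem}\label{incomp}
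Let $A$ be a nonconstant solution of \eqref{IODE} with $\Lambda(t)\ge0$ for large $t$. Then there is a state $(A_1,A_0)$, of rank $1\le r<n$ and defect $k\ge1$, such that
\[
|A-A_0-tA_1|+t|A'-A_1|\lesssim t^{-\min(1,r/k)}.
\]
\end{theorem}

\begin{proof}
Since $\det A=1$, we have $\ip{A'}{A''}=\Lambda\tr A'A^{-1}=0$. So $|A'|$ is a positive constant, and
\[
\frac d{dt}\,\frac12|A-tA'|^2=-nt\Lambda\le0
\]
for large $t$. Lemma \ref{impulse} provides $A_0$ and $A_1$, with $|A_1|=|A'|>0$. As $1=\beta t^r+o(t^r)$, we must have $\beta=0$. Hence $r<n$ and $k\ge1$.

Now follow the proof of Lemma \ref{uniform}, with $\lambda=\Lambda$, $V=0$, and $J=1$. The identity $\ee'=-\ip{A_1}{A''}$ still holds, so \eqref{Ibd} and \eqref{Ebd} are unchanged. The bound \eqref{force} becomes $|A''|\gtrsim t^{r/k}\lambda$, which gives \eqref{holder} with $q=1$. Therefore $w\lesssim t^{-1-r/k}+t^{-2}$, and integration from infinity completes the proof.
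\end{proof}

\begin{remark}
Every nonconstant irrotational affine motion is covered, since $\Lambda\ge0$ when $A'A^{-1}$ is symmetric. In 3D the worst rate is $t^{-1/2}$, for $r=1$ and $k=2$. It is attained by the axisymmetric flow of \cite[Theorem 9]{S}. We make no claim about geodesics whose pressure is negative at arbitrarily large times.
\end{remark}

\end{document}
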